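\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\CC{\mathbb C}
\newcommand\RR{\mathbb R}
\newcommand\HH{\mathbb H}
\newcommand\fg{\mathfrak g}
\newcommand\fh{\mathfrak h}
\newcommand\fl{\mathfrak l}
\newcommand\fa{\mathfrak a}
\newcommand\fd{\mathfrak d}
\newcommand\fsp{\mathfrak{sp}}
\newcommand\qi{\mathbf i}
\newcommand\qj{\mathbf j}
\newcommand\qk{\mathbf k}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Imag}{Im}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lm}[theo]{Lemma}
\newtheorem{co}[theo]{Corollary}
\newtheorem{de}[theo]{Definition}
\begin{document}
\title{Binary cubics and hyper-K\"ahler symmetric spaces of index four}
\author{Claude}
\date{Autonomous unpublished manuscript}
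\maketitle

\begin{abstract}
\noindent
We give a short proof of Kath and Olbrich's classification of indecomposable
hyper-K\"ahler symmetric spaces of signature $(4,4n)$, including the existence of
the space with non-abelian holonomy. The restriction $n\in\{0,1,3\}$ and the
exceptional space both come from one elementary lemma on skew-symmetric forms on
the space of binary cubics.
\end{abstract}

\section{Introduction}

Hyper-K\"ahler symmetric spaces are a subject of indefinite geometry: they are
Ricci-flat, so the Riemannian ones are flat. By definition, such a space is a
pseudo-Riemannian symmetric space with two anticommuting complex structures that
are orthogonal and parallel. Its index is a multiple of $4$, and the first case to
understand is signature $(4,4n)$.

Alekseevsky and Cort\'es \cite{AC} encoded these spaces by quartic forms on a
complex symplectic vector space and constructed examples of neutral signature.
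Kath and Olbrich \cite{KO2} showed that the list in \cite{AC} was incomplete, and
they settled the case of index $4$. By their Theorem~7.4, the indecomposable
simply connected spaces are the flat space $\HH$, a family of signature $(4,4)$
parametrized by an interval, and one space of signature $(4,12)$, whose holonomy
is not abelian.

We know of two proofs. The original one represents the transvection algebra as a
quadratic extension. It determines the possible quotient algebras and then, for
each of them, the admissible quadratic cohomology classes up to automorphisms.
Bezvitnaya \cite{B1,B2} first lists the possible holonomy algebras of all
hyper-K\"ahler manifolds of index $4$, and then finds those with a suitable
invariant curvature tensor.

The proof given here needs neither an extension theory nor a list of holonomy
algebras. It uses linear algebra, Cartan's solvability criterion and Lie's theorem.
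The idea is as follows. In index $4$ the quartic consists of a binary quartic and a
surjective linear map $C:S^3\CC^2\to W$, where $W$ is symplectic of dimension
$2n-2$. The Jacobi identity says exactly that $C$ pulls the symplectic form back to
a multiple of the $SL_2$-invariant form on $S^3\CC^2$. So either $W=0$ and $n=1$,
or $C$ is an isomorphism and $n=3$. In the second case a shear removes the binary
quartic, and no parameter remains.

In Section~\ref{STri} we pass from symmetric spaces to quartics. This
correspondence and the solvability of the transvection group are due to \cite{AC};
we include proofs of both. Section~\ref{SCon} contains the lemma on binary cubics,
and Section~\ref{SEx} applies it to construct the spaces. In Section~\ref{SClass}
we show that there are no others, see Theorem~\ref{main}. The Witt decomposition
along an invariant null line, with which that section starts, is a standard tool
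and is also used in \cite{B2}. We end by matching our list with the table in
\cite{KO2}. The results of \cite{KO2} for arbitrary index are neither used nor
reproved.

No originality is claimed for the models themselves. The exceptional quartic is
written in coordinates in \cite[Section~5]{KO2}. The survey \cite{KO3} generalizes
that example and, if our recollection is right, also uses third symmetric powers to
do so.

\section{Triples and their quartic forms}\label{STri}

\begin{de}
A hyper-K\"ahler symmetric triple, or triple for short, consists of a real Lie
algebra $\fg=\fg_+\oplus\fg_-$ with $[\fg_-,\fg_-]=\fg_+$, an invariant
non-degenerate inner product, and an action of $Sp(1)$ by isometric automorphisms
that is trivial on $\fg_+$ and makes $\fg_-$ a left $\HH$-module. Its signature and
index are those of $\fg_-$, with negative directions counted first.
\end{de}

This is the language of \cite{KO2}. Under the usual correspondence between
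symmetric spaces and Lie algebras \cite{CP}, triples describe the simply connected
hyper-K\"ahler symmetric spaces. Here $\fg_-$ is the tangent space, $\fg_+$ is the
holonomy algebra, and orthogonal direct sums correspond to products. A non-zero
triple is \emph{indecomposable} if it is not a sum of two non-zero triples.

A \emph{quaternionic symplectic space} $(E,\omega,j)$ is a complex symplectic
vector space with an antilinear map $j$ such that $j^2=-1$ and
$\omega(jx,jy)=\overline{\omega(x,y)}$. The form $h(x,y)=\omega(x,jy)$ is
Hermitian. For $j$-invariant subspaces, orthogonality means the same for $h$ as for
$\omega$.

We identify a quartic form $S$ on $E$ with its symmetric polarization, so that
$S(x)=S(x,x,x,x)$. We call $S$ \emph{real} if $S(jx)=\overline{S(x)}$. Define a
symmetric trilinear map $T$ and operators $S_{x,y}\in\fsp(E,\omega)$ by
\[
S(w,x,y,z)=\omega(w,T(x,y,z)),\qquad S_{x,y}z=T(x,y,z),
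\]
and let $\fh$ be the span of all $S_{x,y}$.

\begin{de}
A hyper-K\"ahler quartic is a real quartic $S$ on a quaternionic symplectic space
$E$ such that
\begin{equation}\label{inv}
\omega\bigl(T(x,x,x),T(x,y,y)\bigr)=0\qquad\mbox{for all }x,y\in E.
\end{equation}
\end{de}

The left side of (\ref{inv}) is $-S(S_{y,y}x,x,x,x)$. Thus (\ref{inv}) says that
$\fh$ annihilates $S$, or equivalently that
\begin{equation}\label{der}
[A,S_{x,y}]=S_{Ax,y}+S_{x,Ay}\qquad\mbox{for all }A\in\fh,\ x,y\in E.
\end{equation}

\begin{pr}[{\cite[Theorem 1]{AC}}]\label{dict}
Up to isomorphism, triples of signature $(4k,4l)$ correspond bijectively to
hyper-K\"ahler quartics for which $h$ has signature $(2k,2l)$. The correspondence
respects direct sums. It identifies $\fg_+^\CC$ with $\fh$, and $\fg_+$ acts on $E$
by skew-Hermitian operators.
\end{pr}

\begin{proof}
Complexify a given triple. Let $I,J$ be the automorphisms given by the quaternions
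$\qi,\qj$, and let $E$ be the $i$-eigenspace of $I$. Then $\fg_-^\CC=E\oplus JE$.
Applying $I$ shows that $E$ and $JE$ are abelian, isotropic and orthogonal to
$\fg_+$. Put
\[
\omega(x,y)=\la Jx,y\ra,\qquad jx=J\bar x,\qquad T(x,y,z)=[[x,Jy],z].
\]
Then $(E,\omega,j)$ is a quaternionic symplectic space, and
$h(x,y)=\la x,\bar y\ra$ has the stated signature. Applying $J$ gives
$[x,Jy]=[y,Jx]$, and the Jacobi identity shows that $T$ is symmetric in $x$ and
$z$. Hence
\begin{equation}\label{quartic}
S(w,x,y,z)=\omega(w,T(x,y,z))=\la[x,Jy],[z,Jw]\ra
\end{equation}
is totally symmetric. It is real since $[jx,Jjy]=\overline{[x,Jy]}$, and it is
$\fg_+$-invariant by construction. So $S$ is a hyper-K\"ahler quartic.

An element of $\fg_+^\CC$ that kills $E$ also kills $JE$. It is then orthogonal to
$[\fg_-,\fg_-]=\fg_+$, hence zero. Therefore $\fg^\CC=\fh\oplus E\oplus JE$, with
the commutator as bracket on $\fh$, and for $A\in\fh$ and $x,y\in E$ we have
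\begin{gather*}
[A,x]=Ax,\qquad [A,Jx]=JAx,\qquad [x,Jy]=S_{x,y},\\
\la Jx,y\ra=\omega(x,y),\qquad \la A,S_{x,y}\ra=\omega(y,Ax),\\
\bar x=-Jjx,\qquad \overline{Jx}=jx,\qquad \bar A=jAj^{-1}.
\end{gather*}
Thus the quartic determines the triple.

Conversely, given a hyper-K\"ahler quartic, let $JE$ be a second copy of $E$ and
read these formulas as definitions, with the remaining brackets and inner products
zero. By (\ref{der}), $\fh$ is a Lie algebra and the Jacobi identity holds when one
argument lies in $\fh$. The other cases follow from the symmetry of $T$. The inner
product on $\fh$ is well defined, symmetric and $\fh$-invariant, because
$\la S_{x,y},S_{z,w}\ra=S(x,y,z,w)$. It is non-degenerate because $\omega$ is. The
only other case of invariance to check is
\[
\la[A,x],Jy\ra=\la[x,Jy],A\ra=\la[Jy,A],x\ra,
\]
and all three terms equal $\omega(y,Ax)$. Since $S$ is real, we have
$jS_{x,y}j^{-1}=S_{jx,jy}$, so the conjugation respects bracket and inner product.

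Finally, set $Ix=ix$, $I(Jx)=-iJx$ and $J(Jx)=-x$. These maps commute with the
conjugation. They let $Sp(1)$ act on $E\oplus JE=\CC^2\otimes E$ through $SU(2)$
on the first factor. This action preserves bracket and inner product, which involve
that factor only through the determinant. Hence the fixed points of the conjugation
form a triple with quartic $S$. Both constructions respect direct sums.
\end{proof}

The \emph{kernel} of a hyper-K\"ahler quartic is the $j$-invariant subspace
\[
N=\{x\in E\mid S(x,\cdot,\cdot,\cdot)=0\}=\{x\in E\mid \fh x=0\}.
\]

\begin{lm}\label{nil}
Let $S$ be a hyper-K\"ahler quartic on $E\ne0$. Then $N\neq0$. If $P\subset N$ is
$j$-invariant and isotropic and $h$ is definite on $P^\perp/P$, then
$S(P^\perp,P^\perp,E,E)=0$. In particular, $S=0$ if $h$ is definite.
\end{lm}

\begin{proof}
We first check that the Killing form $\kappa$ of $\fg$ vanishes, which is the
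algebraic form of Ricci-flatness. For $x,y\in E$ the operator $\ad x\,\ad Jy$ is
zero on $JE$ and equals $S_{x,y}$ on $E$. On $\fh$ it has the same trace as
$\ad Jy\,\ad x$ has on $JE$, namely $-\tr S_{x,y}$. So $\kappa(E,JE)=0$. All other
pairings involving $\fg_-$ vanish by $I$-invariance. The kernel of $\kappa$ is
therefore an ideal containing $\fg_-$, so it is $\fg$.

By Cartan's criterion $\fg$ is solvable. By Lie's theorem
$\fh\subset[\fg^\CC,\fg^\CC]$ acts on $\fg^\CC$ by strictly triangular matrices. So
all sufficiently long products of operators in $\fh$ vanish, and $N\ne0$. Each
element of $\fg_+$ induces a nilpotent skew-Hermitian operator on the definite
space $P^\perp/P$, and such an operator is zero. Thus $\fh P^\perp\subset P$, which
is the second assertion. The last one is the case $P=0$.
\end{proof}

\section{A construction from binary cubics}\label{SCon}

Let $U=\CC^2$, with symplectic form $\det$ and $j(z_1,z_2)=(-\bar z_2,\bar z_1)$.
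Its standard basis is $e$, $f=je$, and its Hermitian form is the standard one. The
four-dimensional space $S^3U$ is spanned by the cubes $u^3$. It is a quaternionic
symplectic space with
\[
\Omega(u^3,v_1v_2v_3)=\det(u,v_1)\det(u,v_2)\det(u,v_3),\qquad j(u^3)=(ju)^3.
\]
Its Hermitian form is the restriction of the standard one on $U^{\otimes3}$, hence
positive definite.

\begin{lm}\label{cubic}
A skew-symmetric bilinear form $\beta$ on $S^3U$ satisfies $\beta(u^3,uv^2)=0$ for
all $u,v\in U$ if and only if it is a multiple of $\Omega$.
\end{lm}

\begin{proof}
Clearly $\Omega$ satisfies the condition. Suppose that $\beta$ does, and let
$u\ne0$. The linear form $\beta(u^3,\cdot)$ vanishes on the hyperplane
$u\cdot S^2U$, which is the kernel of $\Omega(u^3,\cdot)$. So
$\beta(u^3,\cdot)=c(u)\,\Omega(u^3,\cdot)$ for a number $c(u)$. Skew-symmetry gives
$c(u)\det(u,v)^3=c(v)\det(u,v)^3$. Hence $c(u)=c(v)$ for independent $u,v$, and $c$
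is constant.
\end{proof}

Let $W$ be a positive definite quaternionic symplectic space, possibly zero. We
extend its structure to $E_W=U^*\oplus W\oplus U$ by
\[
\omega(p+w+u,p'+w'+u')=p(u')-p'(u)+\omega(w,w'),\qquad (jp)(ju)=\overline{p(u)},
\]
keeping $j$ on $U$ as above. In $E_W$ the planes $U$ and $U^*$ are isotropic, and
$h$ has signature $(2,2+\dim W)$. A real quartic $Q$ on $U$ and a linear map
$C:S^3U\to W$ commuting with $j$ define a real quartic on $E_W$ by
\begin{equation}\label{shape}
S(p+w+u)=Q(u)+4\,\omega(w,C(u^3)).
\end{equation}

\begin{pr}\label{crit}
The form (\ref{shape}) is a hyper-K\"ahler quartic if and only if
$C^*\omega=c\,\Omega$ for a constant $c$.
\end{pr}

\begin{proof}
Let $x_1,x_2,x_3\in E_W$ have $U$-components $u_1,u_2,u_3$. Then
$S(p+w,x_1,x_2,x_3)=\omega(w,C(u_1u_2u_3))$, that is,
\begin{equation}\label{TC}
T(x_1,x_2,x_3)\in C(u_1u_2u_3)+U^*.
\end{equation}
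Since $U^*$ is orthogonal to $U^*\oplus W$, equation (\ref{inv}) becomes
$(C^*\omega)(u^3,uv^2)=0$. Now apply Lemma~\ref{cubic}.
\end{proof}

\section{Examples of signature $(4,4)$ and $(4,12)$}\label{SEx}

We take $C=0$ and $C=\mathrm{id}$ in turn. In both cases the kernel $N$ will be the
isotropic plane $U^*$, and this implies indecomposability. Indeed, a decomposable
triple of index $4$ has a non-zero positive definite summand, and by
Lemma~\ref{nil} the corresponding subspace of $E$ lies in $N$.

\subsection*{Example 1}

The quadratic forms
\[
\sigma_1=-2iz_1z_2,\qquad \sigma_2=z_1^2+z_2^2,\qquad \sigma_3=i(z_1^2-z_2^2)
\]
on $U$ satisfy $\sigma_a(ju)=\overline{\sigma_a(u)}$ and
$\sigma_1^2+\sigma_2^2+\sigma_3^2=0$. Their six products span the five-dimensional
space of quartics on $U$, so there is no other linear relation among these
products. Hence every quartic on $U$ has the form
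\[
Q_G=\sum_{a,b}G_{ab}\,\sigma_a\sigma_b
\]
for a unique traceless symmetric $3\times3$ matrix $G$, and $Q_G$ is real exactly
when $G$ is. For real $G\ne0$, Proposition~\ref{crit} with $W=0$ and $Q=Q_G$ gives
a triple $\fg_G$.

\begin{pr}\label{ex1}
The triple $\fg_G$ is indecomposable, has signature $(4,4)$ and has abelian
holonomy. We have $\fg_G\cong\fg_{G'}$ if and only if the eigenvalues of $G$ and
$G'$, with multiplicities, agree up to a common positive factor.
\end{pr}

\begin{proof}
The space $N/U^*$ is a proper $j$-invariant subspace of $U$, so $N=U^*$. By
(\ref{TC}) we have $\fh E\subset N$, so the product of any two operators in $\fh$
is zero.

An isomorphism preserves $N$. It therefore induces an automorphism of $(U,j)$ that
carries one binary quartic to the other. Conversely, every automorphism of $(U,j)$
extends to $U^*\oplus U$ by the contragredient action. These automorphisms are the
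maps $tA$ with $t>0$ and $A\in SU(2)$. The group $SU(2)$ acts on
$(\sigma_1,\sigma_2,\sigma_3)$ through the usual double covering of $SO(3)$. So the
orbit of $G$ consists of the matrices $t^4R^\top GR$ with $R\in SO(3)$, and the
spectral theorem finishes the proof.
\end{proof}

\subsection*{Example 2}

Take $W=S^3U$, $C=\mathrm{id}$ and $Q=0$. By Proposition~\ref{crit},
\[
S(p+w+u)=4\,\Omega(w,u^3)
\]
is a hyper-K\"ahler quartic. We denote its triple by $\fg_{\rm cub}$.

\begin{pr}\label{ex2}
The triple $\fg_{\rm cub}$ is indecomposable, has signature $(4,12)$ and has
non-abelian holonomy.
\end{pr}

\begin{proof}
Let $x=p+w+u\in N$. Then $\Omega(w',uv^2)=S(w',x,v,v)=0$ for all $w'\in W$ and
$v\in U$, so $u=0$. Next, $\Omega(w,v^3)=S(x,v,v,v)=0$ for all $v$, so $w=0$. Thus
$N=U^*$.

By (\ref{der}) we have $[S_{e,e},S_{f,f}]=2S_{T(e,e,f),f}$. This operator is not
zero, because (\ref{TC}) gives
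\[
S(T(e,e,f),f,e,f)=\Omega(e^2f,ef^2)=-h(e^2f,e^2f)<0.\qedhere
\]
\end{proof}

\section{Classification in index four}\label{SClass}

\begin{pr}\label{reduce}
The quartic of an indecomposable triple of signature $(4,4n)$, $n\ge1$, is
isomorphic to one of the form (\ref{shape}) with $C$ surjective and $S\neq0$.
\end{pr}

\begin{proof}
Every $x\in N$ satisfies $h(x,x)=0$, since otherwise $\Span\{x,jx\}$ would be
non-degenerate and would split off. In particular $S\ne0$. By Lemma~\ref{nil} we
can choose $0\ne x\in N$. Then $P=\Span\{x,jx\}\subset N$ is isotropic.

Let $r$ be $-1$ on some negative definite $j$-invariant plane and $+1$ on its
orthogonal complement. Then $h(y,ry)>0$ for $y\ne0$, so the $j$-invariant isotropic
plane $rP$ is dual to $P$. Hence $P\oplus rP$ has signature $(2,2)$, and its
orthogonal complement $W$ is positive definite. A basis $e,je$ of $rP$ identifies
$rP$ with $U$, $P$ with $U^*$ and $E$ with $E_W$.

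Now $S(p+w+u)$ does not depend on $p$, and by Lemma~\ref{nil} it has degree at most
one in $w$. So it has the form (\ref{shape}). Since $S$ is real, $Q$ is real and
$C$ commutes with $j$. A vector $w\in W$ orthogonal to the image of $C$ lies in
$N$, so $h(w,w)=0$ and $w=0$. Thus $C$ is surjective.
\end{proof}

\begin{pr}\label{rigid}
If $W\ne0$ and $C$ is surjective, then a hyper-K\"ahler quartic of the form
(\ref{shape}) is isomorphic to that of $\fg_{\rm cub}$.
\end{pr}

\begin{proof}
By Proposition~\ref{crit} we have $C^*\omega=c\,\Omega$. Here $c\ne0$ because $C$
maps onto a non-zero symplectic space. As $\Omega$ is non-degenerate, $C$ is
bijective. Moreover,
\[
c=\omega(C(e^3),C(f^3))=h(C(e^3),C(e^3))>0.
\]
Multiplying $U$ by $t>0$ and $U^*$ by $t^{-1}$ replaces $c$ by $t^6c$, so we may
assume $c=1$. Then $C$ identifies $W$ with $S^3U$ as a quaternionic symplectic
space, and
\[
S(p+w+u)=Q(u)+4\,\Omega(w,u^3).
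\]
Define $L:U\to W$ by $4\,\Omega(Lu,v^3)=-Q(u,v,v,v)$. It commutes with $j$ because
$Q$ is real. Extend $L$ to an endomorphism $X$ of $E_W$ by
\[
XU^*=0,\qquad XW\subset U^*,\qquad \omega(Xw,u)=-\Omega(w,Lu).
\]
Then $X$ lies in $\fsp(E_W,\omega)$ and commutes with $j$, so $\exp X$ preserves
$\omega$ and $j$. Modulo $U^*$ it sends $p+w+u$ to $(w+Lu)+u$. Therefore
\[
(S\circ\exp X)(p+w+u)=Q(u)+4\,\Omega(w+Lu,u^3)=4\,\Omega(w,u^3).\qedhere
\]
\end{proof}

\begin{theo}[Kath and Olbrich]\label{main}
The following is a complete list, without repetitions, of the isomorphism classes
of indecomposable hyper-K\"ahler symmetric triples of index $4$:
\begin{enumerate}
\item[(a)] the abelian negative definite triple $\HH$, of signature $(4,0)$;
\item[(b)] the triples $\fg_G$, of signature $(4,4)$, where $G$ is one of
\[
\diag(-1,1,0),\quad \diag(-1,\sin^2r,\cos^2r),\quad \diag(-\sin^2s,-\cos^2s,1)
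\]
with $0<r,s\le\pi/4$;
\item[(c)] the triple $\fg_{\rm cub}$, of signature $(4,12)$.
\end{enumerate}
The holonomy is non-abelian exactly in case (c). Every triple of index $4$ is the
sum of one of these and a positive definite abelian triple, possibly zero.
\end{theo}

\begin{proof}
Definite triples are abelian by Lemma~\ref{nil}. This settles signature $(4,0)$,
and it reduces the last assertion to the first. By Propositions~\ref{reduce}
and~\ref{rigid}, any other indecomposable triple of index $4$ is isomorphic to some
$\fg_G$ or to $\fg_{\rm cub}$. Propositions~\ref{ex1} and~\ref{ex2} give the
properties of these triples and the isomorphisms between them. Finally, a non-zero
traceless $G$ has a zero eigenvalue, or two positive ones, or two negative ones. Up
to order and a positive factor, these three cases give exactly the matrices in (b).
\end{proof}

It remains to translate the list into the notation of \cite{KO2}. There the
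non-abelian triples appear as spaces $\fd=\fl^*\oplus\fa\oplus\fl$, built from a
Lie algebra $\fl$, a pseudo-Euclidean space $\fa$, and $Sp(1)$-invariant forms
$\alpha:\bigwedge^2\fl\to\fa$ and $\gamma:\bigwedge^3\fl\to\RR$. The inner product
is that of $\fa$ plus the dual pairing. The bracket is determined by invariance, by
requiring $\fl^*\oplus\fa$ to be abelian, and by
\[
[L,L']=\gamma(L,L',\cdot)+\alpha(L,L')+[L,L']_\fl\qquad(L,L'\in\fl).
\]
It is a Lie bracket if $d\alpha=0$ and $d\gamma=\frac12\la\alpha\wedge\alpha\ra$
\cite[Proposition~2.4]{KO1}. The table in \cite[Theorem~7.4]{KO2} has four rows.

In the first three rows $\fl=\HH$ is abelian, $Sp(1)$ acts trivially on $\fa$, and
$\gamma=0$. The vectors $B_1=\alpha(1,\qi)$, $B_2=\alpha(1,\qj)$,
$B_3=\alpha(1,\qk)$ span $\fa$, and their Gram matrix $G$ runs through the matrices
in (b).

In the last row $\fl=\HH\oplus\Imag\HH$. The second summand is central, we write
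its standard basis as $Y_1,Y_2,Y_3$, and $[p,q]=(0,\Imag\bar pq)$ for $p,q\in\HH$.
Further, $\fa=\HH\otimes\Span\{A_1,A_2,A_3\}$, where $A_1+A_2+A_3=0$ and
$\la A_a,A_b\ra=3\delta_{ab}-1$. The non-zero components of the two forms are
\[
\alpha(q,Y_1)=q\qi A_1,\quad \alpha(q,Y_2)=q\qj A_2,\quad
\alpha(q,Y_3)=q\qk A_3,\quad \gamma(Y_1,Y_2,Y_3)=2.
\]

\begin{co}
The first three rows define the triples in (b), with the same parameters, and the
last row defines $\fg_{\rm cub}$. Thus Theorem~\ref{main} gives
\cite[Theorem~7.4]{KO2} as stated there.
\end{co}

\begin{proof}
In the first three rows, $Sp(1)$-invariance gives $\alpha(\qj,\qk)=-B_1$ and its
cyclic analogues. Hence $\frac12\la\alpha\wedge\alpha\ra(1,\qi,\qj,\qk)=-\tr G=0$,
and $\fd$ is a triple. We have $E=U^*\oplus U$, where $U^*=E\cap(\fl^*)^\CC$ is
central and $U=E\cap\fl^\CC$ has the basis $e=1-i\,\qi$, $f=je=\qj-i\,\qk$. Then
\[
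[e,Je]=2(B_2+iB_3),\qquad [e,Jf]=-2iB_1,\qquad [f,Jf]=2(B_2-iB_3).
\]
So $[u,Ju]=2\sum_a\sigma_a(u)B_a$, and (\ref{quartic}) gives $S=4Q_G$. Thus
$\fd\cong\fg_G$.

In the last row, $d\alpha$ can be non-zero only on $\bigwedge^3\HH$. There it
vanishes by $Sp(1)$-invariance, since $d\alpha(1,\qi,\qj)=-\qk(A_1+A_2+A_3)=0$. The
forms $d\gamma$ and $\frac12\la\alpha\wedge\alpha\ra$ can be non-zero only on two
arguments from each summand of $\fl$. On $(p,q,Y_1,Y_2)$ they equal
$-2\la\bar pq,\qk\ra$ and $\la p\qi,q\qj\ra-\la p\qj,q\qi\ra$ respectively. These
numbers agree, and the other cases follow by cyclic permutation. Also
$[\HH,\HH]=\Imag\HH$ and $[\HH,\fa]=(\Imag\HH)^*$ span $\fd_+$. So $\fd$ is a
triple of signature $(4,12)$. Its holonomy is non-abelian because
$[Y_1,Y_2]=\gamma(Y_1,Y_2,\cdot)\ne0$. By Theorem~\ref{main}, the only such triple
is $\fg_{\rm cub}$.
\end{proof}

\end{document}
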